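\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Band-insulator transition of the one-dimensional attractive Hubbard
model with confinement: an exact study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the attractive Hubbard chain in a harmonic trap $V_2i^2$ at the
point where a band-insulating core appears in the Luther-Emery liquid.
This transition has been located by density-functional and density-matrix
renormalization calculations. We derive its critical behavior from the
Hamiltonian, for every attraction $U<0$, in the limit $V_2\to0$. We prove
that, in a window of chemical potentials of width $\propto V_2^{1/2}$, the
holes near the trap center bind into pairs that are distributed as free
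spinless fermions in an inverted oscillator. All scales are obtained in
closed form, and the central density follows one explicit crossover
function at all couplings. We also prove that in this window the
four-particle binding energy, and hence the thermodynamic stiffness, is at
most of order $V_2^{1/2}/|\ln V_2|$. The proof rests on an exact
sum-of-squares form of the Hamiltonian. It uses no Bethe ansatz, no
local-density approximation, and no expansion in the coupling.
\end{abstract}
\maketitle

\section{Introduction}

The one-dimensional (1D) Hubbard model with on-site attraction is the
simplest lattice model of a paired quantum liquid. The homogeneous chain
is solved by the Bethe ansatz~\cite{LiebWu,Essler}. Cold atoms in optical
lattices, however, are usually held in a harmonic trap, which destroys
integrability and lets different phases coexist in space.

At small characteristic density the trapped gas is a Luther-Emery
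liquid~\cite{Gao}. At large density a core of doubly occupied sites
separates two liquid wings. Campo and Capelle mapped out these phases in a
local-density approximation~\cite{Campo}. Hu {\it et al.}~\cite{Hu}
compared Bethe-ansatz density-functional theory with the density-matrix
renormalization group (DMRG) at weak and intermediate coupling. They
detected the birth of the core in the thermodynamic stiffness and in the
density-functional fidelity. Recently Diniz {\it et al.}~\cite{Diniz}
followed the phase boundary to strong coupling with DMRG and effective
models, using thresholds on the density and the entanglement. These works
tell us where the transition is, but do not determine the critical state.

Exact results on such critical states concern free particles. Campostrini
and Vicari~\cite{CV} studied trap-size scaling at the onset of a Mott
plateau for hard-core bosons, which are equivalent to free fermions. Smith
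{\it et al.}~\cite{Smith} showed that free fermions near a maximum of the
potential are described by an ``inverted parabola kernel.'' For
interacting gases, St\'ephan~\cite{Stephan} argued heuristically, and
checked numerically, that free fermions emerge at the edge of a cloud
because the gas is dilute there. In the same spirit, dilute bound pairs
are expected to be impenetrable bosons~\cite{Fuchs,Angelone}, and hence
equivalent to fermions~\cite{Girardeau}. On the rigorous side, the energy
of homogeneous dilute 1D gases with repulsion is known~\cite{ARS}, and
Goto~\cite{Goto} has proved that the two-body bound state gives the lowest
possible energy per pair in the attractive Hubbard model.

Does the free-fermion picture hold in the exact ground state at the birth
of the core? The total energy is too coarse a quantity to decide this. The
critical region contains only a few hole pairs, and it is coupled to two
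macroscopic, strongly interacting wings. Moreover, the pairs are composite
objects, which extend over many sites when the attraction is weak.

In this work we prove that the picture is exact for every $U<0$. We obtain
the density profile site by site, the full counting statistics of the
holes, and a logarithmic suppression of the stiffness. To our knowledge
none of these has been derived before for this model at any nonzero
attraction.

Section~\ref{sec:model} introduces the model and the critical scales.
Section~\ref{sec:theory} develops the low-energy theory of the hole pairs.
In Sec.~\ref{sec:results} we state and prove the main results and compare
them with earlier calculations. A summary closes the paper.

\section{The trapped 1D attractive Hubbard model}\label{sec:model}

We consider fermions on the sites $|i|\le L$ with open ends,
\begin{equation}
\hat H=-t\sum_{i,\sigma}(\hat c^\dagger_{i\sigma}\hat c_{i+1\sigma}
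+{\rm H.c.})+U\sum_i\hat n_{i\up}\hat n_{i\dn}+V_2\sum_i i^2\hat n_i .
\end{equation}
Here $t>0$, $U=-g<0$, and $L\ge2\sqrt{t/V_2}$, so that the cloud fits into
the chain. The lowest energy with $N$ particles is $E_0(N)$. We
parametrize the coupling by
\begin{equation}
g=4t\sinh\kappa,\qquad q=e^{-\kappa},\qquad Z=\tanh\kappa,\qquad
D=\frac{t}{2\cosh\kappa}.
\end{equation}
A single bound pair at rest has the relative wave function $q^{|i-j|}$ and
occupies one site with probability $Z$. Its energy at small momentum $k$
is $-4t\cosh\kappa+Dk^2$. The critical chemical potential, length, and
energy are
\begin{equation}\label{scales}
\mu_c=U+\tfrac12\sqrt{U^2+16t^2},\qquad
\xi=\frac1\epsilon=\Big(\frac{D}{2V_2}\Big)^{1/4},\qquad
\Omega=D\epsilon^2=\sqrt{2DV_2}.
\end{equation}

We set $\mu=\mu_c+\alpha\Omega/2$ and let $V_2\to0$, with $U$ and the
detuning $\alpha$ fixed. (They may also converge to limits $U<0$ and
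$\alpha\in\mathbb R$.) Throughout, $\Psi$ is any normalized ground state
of $\hat H-\mu\hat N$ with a definite particle number $N_{\rm f}$. It is
then also a ground state of $\hat H$ with $N_{\rm f}$ particles. Positive
constants $c,C$ do not depend on $V_2$ or $L$, and are uniform for $U<0$
and $\alpha$ in compact sets.

The center of the trap is almost full, so we pass to holes,
$c_{i\sigma}=(-1)^i\hat c^\dagger_{i\sigma}$. We write
$m_{i\sigma}=1-\hat n_{i\sigma}$ and $b_i=c_{i\dn}c_{i\up}$. Up to a
constant, $\hat H-\mu\hat N$ equals
\begin{equation}
\cK=\cK_0+\sum_{i,\sigma}w_im_{i\sigma},\qquad
\cK_0=\sum_{i,j,\sigma}T_{ij}c^\dagger_{i\sigma}c_{j\sigma}
-g\sum_ib_i^\dagger b_i,\qquad
w_i=\frac\Omega2\big[\alpha-(\epsilon i)^2\big],
\end{equation}
with $T_{ij}=2t\cosh\kappa\,\delta_{ij}-t\,\delta_{|i-j|,1}$. Let $E$ be
the lowest eigenvalue of $\cK$. We measure low-energy states in the norm
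\begin{equation}
\|\Phi\|_*^2=\|\Phi\|^2+\Omega^{-1}\langle\Phi,(\cK-E)\Phi\rangle .
\end{equation}

The limit will be governed by the inverted oscillator
\begin{equation}
h=-\partial_x^2-x^2+\alpha .
\end{equation}
This operator is essentially self-adjoint on
$C_c^\infty(\mathbb R)$~\cite{RS} and has no eigenvalues~\cite{Barton}.
Let $\Pi$ be its spectral projection on $(-\infty,0)$. Up to a choice of
units, $\Pi(x,y)$ is the kernel of Ref.~\onlinecite{Smith}. We write
$\rho_\alpha(x)=\Pi(x,x)$.

\section{Low-energy theory of hole pairs}\label{sec:theory}

We proceed in three steps. First we show that unpaired or colliding holes
cost energy. Then we bound the energy available in the critical region.
Finally we construct fermion operators for the pairs and derive their
equation of motion.

\subsection{A sum of squares}

We consider $\cK_0$ on the infinite chain, acting on states with finitely
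many holes. States of a finite chain are included by leaving all other
sites free of holes. The matrix $A_{ij}=q^{|i-j|}$ satisfies $TA=g/2$, so
it is bounded and strictly positive. Let $e_i$ be the unit vector at site
$i$ and $\phi_i=Ae_i$. For real $v$, the operator
$c_\sigma(v)=\sum_jv_jc_{j\sigma}$ has norm $\|v\|$. We identify $\up,\dn$
with $\sigma=+1,-1$, write $|O|^2=O^\dagger O$, and define
\begin{equation}
X_{i\sigma}(v)=c_\sigma(v)-\sigma c^\dagger_{-\sigma}(Av)\,b_i,\qquad
Y_{i\sigma}(v)=c_\sigma(Av)\,b_i .
\end{equation}
With $v_{i\tau}=e^{-\tau A}e_i$ we have the exact identity
\begin{equation}\label{sos}
\cK_0=g\sum_{i,\sigma}\int_0^\infty d\tau\,
\Big(|X_{i\sigma}(v_{i\tau})|^2+|Y_{i\sigma}(v_{i\tau})|^2\Big).
\end{equation}
Indeed, the anticommutation relations give
\[
\sum_\sigma\big(|X_{i\sigma}(v)|^2+|Y_{i\sigma}(v)|^2\big)
=\sum_\sigma|c_\sigma(v)|^2+2\|Av\|^2b_i^\dagger b_i
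-\Big\{\big[c_\up^\dagger(v)c_\dn^\dagger(Av)
+c_\up^\dagger(Av)c_\dn^\dagger(v)\big]b_i+{\rm H.c.}\Big\}.
\]
For $v=v_{i\tau}$ the square bracket is
$-\partial_\tau[c_\up^\dagger(v)c_\dn^\dagger(v)]$ and integrates to
$b_i^\dagger$. Furthermore $\int2\|Av_{i\tau}\|^2d\tau=A_{ii}=1$ and
$\sum_i\int v_{i\tau}v_{i\tau}^{\sf T}d\tau=(2A)^{-1}=T/g$. This proves
Eq.~(\ref{sos}).

The consequence $\cK_0\ge0$ is Goto's bound~\cite{Goto}, obtained there
from the same matrix $A$ and Lieb's spin-reflection
positivity~\cite{Lieb}. We need more. Put $X_{i\sigma}=X_{i\sigma}(e_i)$
and $Y_{i\sigma}=Y_{i\sigma}(e_i)$. We claim that
\begin{equation}\label{coerc}
\cK_0\ge c\,\cQ,\qquad
\cQ=\sum_i\Big(|X_{i\up}|^2+|X_{i\dn}|^2+|b_{i+1}-b_i|^2\Big).
\end{equation}

To prove this, let $j=i+1$. We write $O\approx O'$ if $O-O'$ is a sum of
the operators $X_{k\sigma},Y_{k\sigma}$ with $k=i,j$, each multiplied from
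the left by an operator of norm at most $C$. Let $\Xi=c_{i\up}c_{j\up}$.
Since $c_\dn^\dagger(\phi_k)c_{k\up}=c_\dn^\dagger(\phi_k)X_{k\up}$,
\[
c_\dn^\dagger(\phi_i)\Xi\approx0,\qquad
c_\dn^\dagger(\phi_j)\Xi\approx0,\qquad\text{and also}\qquad
c_\dn(\phi_i)c_{i\dn}\Xi=-c_{j\up}Y_{i\dn}\approx0 .
\]
Multiply the last relation by
$c_\dn^\dagger(\phi_i)c_\dn^\dagger(\phi_j)$ and move the creation
operators to the right. By the first two relations only the full
contraction survives. It equals
\[
\langle\phi_i,\phi_j\rangle-q\|\phi_i\|^2
=\frac{2q-q(1+q^2)}{1-q^2}=q .
\]
Hence $c_{i\up}c_{j\up}\approx0$, and likewise $c_{i\dn}c_{j\dn}\approx0$.
It follows that
\[
c_{j\dn}c_{i\up}\approx c_{j\dn}c_\dn^\dagger(\phi_i)b_i
=qb_i-c_\dn^\dagger(\phi_i)c_{j\dn}b_i\approx qb_i .
\]
Using $X_{j\dn}$ in place of $X_{i\up}$ gives
$c_{j\dn}c_{i\up}\approx qb_j$. Thus $b_i\approx b_j$, and
\begin{equation}\label{QXY}
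\cQ\le C\sum_{i,\sigma}\big(|X_{i\sigma}|^2+|Y_{i\sigma}|^2\big).
\end{equation}

Next, for arbitrary $i$ and $j$,
\begin{equation}\label{shift}
X_{i\sigma}(e_j)=X_{j\sigma}+\sigma c^\dagger_{-\sigma}(\phi_j)(b_j-b_i),
\qquad c_{j\sigma}b_i=c_{j\sigma}(b_i-b_j).
\end{equation}
Telescoping $b_j-b_i$ gives
$\sum_i(|X_{i\sigma}(e_{i+r})|^2+|c_{i+r,\sigma}b_i|^2)
\le C(1+|r|)^2\cQ$. Fix a vector $\Phi$, and collect all
$X_{i\sigma}(v_{i\tau})\Phi$ and $Y_{i\sigma}(v_{i\tau})\Phi$ into one
vector $G(\tau)$ of the direct sum. The norm $\sum_r(1+|r|)|v_r|$ is
submultiplicative under convolution, so it is bounded on $Av_{0\tau}$ and
$A^2v_{0\tau}$ for $\tau\le1$. Therefore
$\|G'(\tau)\|\le C\langle\cQ\rangle_\Phi^{1/2}$ for $\tau\le1$. Comparing
$G(0)$ with $G(\tau)$ for $0\le\tau\le\delta\le1$, and using
Eqs.~(\ref{QXY}) and (\ref{sos}), we find
\[
\langle\cQ\rangle_\Phi\le C\|G(0)\|^2
\le\frac C\delta\langle\cK_0\rangle_\Phi+C\delta^2\langle\cQ\rangle_\Phi .
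\]
A sufficiently small $\delta$ yields Eq.~(\ref{coerc}).

One consequence is a Fermi pressure for the pairs. On states with $n$
holes confined to an interval of $r$ sites,
\begin{equation}\label{cubic}
\cK_0\ge c\,n^3/r^2 .
\end{equation}
To see this, note that $\sum_i|b_{i+1}-b_i|^2$ does not move the singly
occupied sites. On the remaining segments it describes
$N_b=\sum_ib_i^\dagger b_i$ hard-core bosons, that is, free fermions with
the Dirichlet lattice Laplacian. By the min-max principle their $k$th
level is at least $4\sin^2[\pi k/(2r+2)]\ge k^2/r^2$. Hence
$\cK_0\ge cN_b^3/r^2$. We also have $\cK_0\ge2t(\cosh\kappa-1)n-gN_b$, so
a normalized state has $\langle N_b\rangle\ge cn$ or
$\langle\cK_0\rangle\ge cn$. Equation~(\ref{cubic}) follows from Jensen's
inequality in the first case and from $n\le2r$ in the second.

\subsection{The energy in the critical region}

Let $\cM_R$ be the number of holes on the sites $|i|\le R$, and let
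$\cQ_R$ be the part of $\cQ$ with $|i|\le R$. We show that for every
vector $\Phi$ and every integer $R\ge\xi$,
\begin{equation}\label{local}
\langle\Phi,(\cM_R^3+R^2\cQ_R)\Phi\rangle\le C(\epsilon R)^6\|\Phi\|_*^2 .
\end{equation}

Cutting a fixed bond is too expensive for this purpose, so we cut the
chain where there are no holes. For a configuration $\omega$ and a site
$2R<y<3R$, let $\zeta_y(\omega)$ be the distance from $y$ to the nearest
site that carries a hole or equals $2R$ or $3R$. We add one more component
$\zeta_*=\sqrt R$ and normalize, $\theta=\zeta/|\zeta|$. The holes divide
$[2R,3R]$ into at most $\cM_{3R}+1$ gaps, and a gap of length $r$
contributes at least $(r^3-r)/12$ to $|\zeta|^2$. By convexity,
\[
|\zeta|^2\ge\frac{R^3}{12(\cM_{3R}+1)^2}.
\]
A hop $\omega\to\omega'$ changes $\zeta_y$ by at most one, and only if it
starts at $y\pm\zeta_y$. There are at most eight such hops for each $y$.
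Since $|\theta(\omega)-\theta(\omega')|\le
2|\zeta(\omega)-\zeta(\omega')|/|\zeta(\omega)|$, we obtain
\begin{equation}\label{cutcost}
\theta_*(\omega)^2+\sum_{\omega'}|\theta(\omega)-\theta(\omega')|^2
\le\frac{33R}{|\zeta|^2}\le C\frac{(\cM_{3R}+1)^2}{R^2}.
\end{equation}

We repeat the construction on $[-3R,-2R]$ and let $\Theta$ run over the
products of a left and a right component. Then $\sum\Theta^2=1$. As in the
IMS localization formula~\cite{CFKS}, the operator
$\sum\Theta\cK\Theta-\cK$ connects only configurations linked by a hop,
with matrix elements of modulus
$\frac t2\sum_\Theta[\Theta(\omega)-\Theta(\omega')]^2$. It is bounded by
the diagonal matrix of its absolute row sums, which Eq.~(\ref{cutcost})
controls.

In the state $\Theta\Phi$ a chosen site $y$ carries no hole, so the
hopping terms touching $y$ have zero expectation. For the component $*$ we
delete instead the bond just outside $\pm3R$. This costs at most
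$2t\theta_*^2$, which Eq.~(\ref{cutcost}) also controls. In either case
$\cK$ splits into an outer part and an inner part, the latter on an
interval between $[-2R,2R]$ and $[-3R,3R]$. The outer part is at least
$E$, because it coincides with $\cK$ on states without inner holes.

To the inner part we apply the average of Eqs.~(\ref{coerc}) and
(\ref{cubic}), together with $|w_i|\le C\epsilon^4R^2$. Truncating the
orbitals $\phi_i$ to $[-2R,2R]$ changes $\cQ_R$ by $O(Rq^R)$ in norm, and
the truncated operator commutes with every $\Theta$. Summing over $\Theta$
therefore gives
\[
R^2(\cK-E)\ge c\,(\cM_R^3+R^2\cQ_R)-C(\epsilon R)^4\cM_{3R}
-C(\cM_{3R}+1)^2 .
\]
By Young's inequality,
\[
\langle\cM_R^3+R^2\cQ_R\rangle_\Phi\le C(\epsilon R)^6\|\Phi\|_*^2
+3^{-7}\langle\cM_{3R}^3\rangle_\Phi .
\]
This holds for all $R\ge\xi$, also when $3R>L$. We iterate it with
$R,3R,9R,\dots$. The resulting geometric series has ratio $1/3$, and the
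remainder vanishes because the chain is finite. This proves
Eq.~(\ref{local}). No property of the wings was used.

\subsection{Pair fermions}\label{sec:pairs}

We attach a Jordan-Wigner string to one spin species only,
\[
\Sigma_i=\prod_{k<i}(1-2m_{k\up}),\qquad s_i=\Sigma_ic_{i\up},\qquad
c_i=c_{i\dn},\qquad d_i=c_is_i=\Sigma_ib_i .
\]
The $s_i$ are hard-core bosons that anticommute with $c_j$ and
$c_j^\dagger$. The hopping term keeps its form. We define $s(v)$ and
$c(v)$ by linearity as before.

Let $f$ be smooth and supported in $[-\ell,\ell]$, where
$1\le\ell\le\xi^{1/2}$. We define
\begin{equation}\label{pdef}
p^\dagger(f)=\sum_{i,j}F_{ij}\,s_i^\dagger c_j^\dagger,\qquad
F_{ij}=\sqrt{Z\epsilon}\,f(x_{ij})\,q^{|i-j|},\qquad
x_{ij}=\epsilon\,\frac{i+j}2 .
\end{equation}
Terms with $|i-j|\ge c\xi$ are exponentially small in $\xi$ in operator
norm. We add or drop such tails freely. In particular, all sums may be
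restricted to $[-R,R]$ with $R=\lceil2\ell\xi\rceil$. In this subsection
$C$ may depend on $f$, but {\it only through a fixed power of
$\ell+\|f\|_{C^4}$}. This is so because $f$ enters only through
Eq.~(\ref{local}), the Cauchy-Schwarz inequality, and Taylor's formula.

{\it Anticommutators.} The $s_i^\dagger$ commute with each other and the
$c_j^\dagger$ anticommute, so $\{p^\dagger(f_1),p^\dagger(f_2)\}=0$
exactly. Moreover,
\[
\{c_ls_k,s_i^\dagger c_j^\dagger\}=\delta_{jl}s_i^\dagger s_k
+\delta_{ik}(1-2m_{i\up})(\delta_{jl}-c_j^\dagger c_l).
\]
Since $\sum_rq^{2|r|}=1/Z$, the constant term contributes
$\langle f_1,f_2\rangle+O(\epsilon)$ to $\{p(f_1),p^\dagger(f_2)\}$. Every
other term consists of one creation and one annihilation operator,
possibly with a unitary factor between them. Its coefficient is
$O(\epsilon)$ and decays exponentially with their distance. The sum of
these terms conserves $\cM_R$ and has norm at most $C\epsilon n$ in the
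sector $\cM_R=n$. Hence
\begin{equation}\label{car}
\big\|\big(\{p(f_1),p^\dagger(f_2)\}-\langle f_1,f_2\rangle\big)\Phi\big\|
\le C\epsilon\|(\cM_R+1)\Phi\| .
\end{equation}
Since $\epsilon\cM_R\le C$, it also follows that $\|p(f)\|\le C$.

{\it Small operators.} We call a family of operators $O_i$ small if
$\sum_{|i|\le R}\|O_i\Phi\|^2\le C\epsilon^2\|\Phi\|_*^2$ for all $\Phi$.
Left multiplication by bounded operators preserves this property. By
Eqs.~(\ref{local}) and (\ref{shift}), the families $X_{i\sigma}$,
$b_{i+1}-b_i$, and $c_{i+r,\sigma}b_i$ are small. The last constant grows
polynomially with $|r|$, which is harmless against the weights $q^{|r|}$.
The family
$c_{i\pm1,\up}c_{i\up}=c_{i\pm1,\up}X_{i\up}
-c^\dagger(\phi_i)c_{i\pm1,\up}b_i$ is then small too. The strings are
controlled by
\[
\|(\Sigma_j\Sigma_i-1)b_i\Phi\|\le2\sum_{k\ {\rm between}\ i,j}
\|c_{k\up}b_i\Phi\| .
\]
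Consequently the following families are small:
\begin{equation}\label{small}
S_{i\up}=s_i-c^\dagger(\phi_i)d_i,\quad
S_{i\dn}=c_i+s^\dagger(\phi_i)d_i,\quad
d_{i+1}-d_i,\quad s_{i+r}d_i,\quad c_{i+r}d_i,\quad s_is_{i\pm1}.
\end{equation}

In the identity
$c_js_i=q^{|i-j|}d_i+c_jS_{i\up}-c^\dagger(\phi_i)c_jd_i$ the last two
terms are small. Also $|f(x_{ij})-f(\epsilon i)|\le C\epsilon|i-j|$ and
$\sum_{|i|\le R}\|d_i\Phi\|^2\le C\|\Phi\|_*^2$. For any coefficients with
$|\chi_r|\le Cq^{|r|}$, the Cauchy-Schwarz inequality in $i$ thus gives
\begin{equation}\label{project}
\Big\|\sqrt\epsilon\sum_{i,j}\bar f(x_{ij})\chi_{i-j}\,c_js_i\Phi
-\Big(\sum_r\chi_rq^{|r|}\Big)\sqrt\epsilon\sum_i\bar f(\epsilon i)\,
d_i\Phi\Big\|\le C\epsilon\|\Phi\|_* .
\end{equation}

{\it Equation of motion.} We now show that, for all $\Phi$ and $\Phi'$,
\begin{equation}\label{eom}
\big|\big\langle\Phi',\big([\cK,p^\dagger(f)]
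-\Omega\,p^\dagger(hf)\big)\Phi\big\rangle\big|
\le C\epsilon^{5/2}\|\Phi'\|_*\|\Phi\|_* .
\end{equation}
The error is smaller than $\Omega$ by a factor of order $\epsilon^{1/2}$.
Direct commutation gives
$[\cK,p^\dagger(f)]=\sum_{i,j}F'_{ij}s_i^\dagger c_j^\dagger+\cR$, where
\begin{align}
F'_{ij}&=(TF+FT)_{ij}+(w_i+w_j-g\delta_{ij})F_{ij},\nonumber\\
\cR&=\sum_{i,j}F_{ij}\Big[2t(s_{i+1}^\dagger+s_{i-1}^\dagger)
m_{i\up}c_j^\dagger-g\,s_i^\dagger c_j^\dagger m_{i\dn}
-g\,s_i^\dagger c_j^\dagger m_{j\up}\Big].\label{rest}
\end{align}

We begin with the two-body kernel $F'$. Put $r=i-j$. Using $TA+AT=g$ and
Taylor's formula, we find
\[
F'_{ij}=\sqrt{Z\epsilon}\Big[\Omega\,(hf)(x_{ij})\,q^{|r|}
+\epsilon^2f''(x_{ij})\chi_r+O\big(\epsilon^4(1+r^2)q^{|r|}\big)\Big],
\qquad \chi_r=Dq^{|r|}-\frac t4\big(q^{|r+1|}+q^{|r-1|}\big).
\]
The first term gives $\Omega p^\dagger(hf)$, and the last gives an
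operator of norm $O(\epsilon^{7/2})$. Because $D=tq/(1+q^2)$, we have
$\sum_r\chi_rq^{|r|}=0$. Equation~(\ref{project}), applied to $f''$ and
$\Phi'$, then bounds the contribution of the middle term by
$C\epsilon^3\|\Phi'\|_*\|\Phi\|$.

The operator $\cR$ describes collisions of the added pair with other
holes. Each of its monomials consists of three creation operators and one
annihilation operator. The adjoint of the triple contains $s_is_{i\pm1}$,
$c_jd_i$, or $s_id_j$, and is therefore small. We replace $f(x_{ij})$ by
$f(\epsilon i)$ in the first two terms of Eq.~(\ref{rest}) and by
$f(\epsilon j)$ in the third. This changes the coefficients by
$O(\epsilon^{3/2}|r|q^{|r|})$, and hence changes
$\langle\Phi',\cR\Phi\rangle$ by at most
$C\epsilon^{5/2}\|\Phi'\|_*\|\cM_R^{1/2}\Phi\|$. By Eq.~(\ref{local}) this
is an admissible error. What remains is
$\sqrt{Z\epsilon}\sum_if(\epsilon i)\cR_i$, with
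\[
\cR_i=g\,d_i^\dagger\big[c^\dagger(\phi_i)c_i-s^\dagger(\phi_i)s_i\big]
-2t(s_{i+1}^\dagger+s_{i-1}^\dagger)s_i^\dagger c^\dagger(\phi_i)s_i .
\]
Now insert $s_i=S_{i\up}+c^\dagger(\phi_i)d_i$ and
$c_i=S_{i\dn}-s^\dagger(\phi_i)d_i$. The terms ending in $d_i$ cancel
exactly, since $\{c^\dagger(\phi_i),s^\dagger(\phi_i)\}=0$ and
$c^\dagger(\phi_i)^2=0$. Thus
\begin{equation}
\cR_i=g\,d_i^\dagger\big[c^\dagger(\phi_i)S_{i\dn}
-s^\dagger(\phi_i)S_{i\up}\big]
-2t(s_{i+1}^\dagger+s_{i-1}^\dagger)s_i^\dagger c^\dagger(\phi_i)S_{i\up}.
\end{equation}
Every term is now of the form $O_i^\dagger O_i'$ with both families small.
The sum over $i$ therefore contributes at most
$C\epsilon^{1/2}\epsilon^2\|\Phi'\|_*\|\Phi\|_*$. This proves
Eq.~(\ref{eom}).

\section{Exact results}\label{sec:results}

Following Ref.~\onlinecite{Hu}, we use the four-particle binding energy
\[
{\cal E}_4(N)=E_0(N+4)-2E_0(N+2)+E_0(N).
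\]
The stiffness $\delta^2E_0/\delta N^2$, taken in steps of one pair, is
$S_\rho={\cal E}_4(N_{\rm f}-2)/4$. For an interval $I$, let
$\cM_\sigma(I)$ be the number of holes of spin $\sigma$ on the sites with
$i/\xi\in I$.

\medskip
\noindent{\bf Theorem.} {\it Let $U<0$, $\alpha\in\mathbb R$, and
$\mu=\mu_c+\alpha\Omega/2$, with the scales of Eq.~(\ref{scales}). As
$V_2\to0$, the ground state $\Psi$ has the following properties.

(a) Uniformly for $i/\xi$ in bounded sets,
\begin{equation}\label{density}
\langle\hat n_i\rangle=2-\frac2\xi\big[\rho_\alpha(i/\xi)+o(1)\big],\qquad
\big\langle(1-\hat n_{i\up})(1-\hat n_{i\dn})\big\rangle
=\frac Z\xi\big[\rho_\alpha(i/\xi)+o(1)\big].
\end{equation}
At the center of the trap,
\begin{equation}\label{center}
\rho_\alpha(0)=\frac1{8\pi^2}\int_\alpha^\infty dy\;e^{-\pi y/4}
\Big|\Gamma\Big(\frac14+\frac{iy}4\Big)\Big|^2 .
\end{equation}

(b) For finitely many disjoint bounded open intervals $I_a$, and
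$|z_{a\sigma}|\le1$,
\begin{equation}\label{fcs}
\Big\langle\prod_{a,\sigma}z_{a\sigma}^{\cM_\sigma(I_a)}\Big\rangle
\longrightarrow
\det\Big[1+\sum_a(z_{a\up}z_{a\dn}-1)\,1_{I_a}\Pi\Big]_{L^2(\cup_aI_a)} .
\end{equation}

(c) The four-particle binding energy and the stiffness obey
\begin{equation}\label{stiff}
0\le{\cal E}_4(N_{\rm f}-2)=4S_\rho\le\frac{C\,\Omega}{\ln\xi}.
\end{equation}}

Equation~(\ref{fcs}) says that the holes come in pairs of opposite spin,
and that the pairs form the determinantal point process with kernel $\Pi$.
For example, the probability that all sites of $\xi I$ are doubly occupied
tends to $\det(1-\Pi)_{L^2(I)}$.

\medskip
{\it The limiting state.} We first show that the pair fermions fill the
negative levels of $h$. Since
$(\cK-E)p^\dagger(f)\Psi=[\cK,p^\dagger(f)]\Psi$, Eq.~(\ref{eom}) with
$\Phi=\Psi$ and $\Phi'=p^\dagger(f)\Psi$ gives
$\|\Phi'\|_*^2\le C+C\epsilon^{1/2}\|\Phi'\|_*$. Hence
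$\|p^\dagger(f)\Psi\|_*\le C$. The adjoint of Eq.~(\ref{eom}) gives the
same bound for $p(f)\Psi$. Applying Eq.~(\ref{eom}) again, we obtain
\begin{align}
\Omega^{-1}\langle p(f_1)(\cK-E)p^\dagger(f_2)\rangle
&=\langle p(f_1)p^\dagger(hf_2)\rangle+O(\epsilon^{1/2}),\label{add}\\
\Omega^{-1}\langle p^\dagger(f_1)(\cK-E)p(f_2)\rangle
&=-\langle p^\dagger(f_1)p(hf_2)\rangle+O(\epsilon^{1/2}).\label{remove}
\end{align}

The expectations of all products of $p(f)$ and $p^\dagger(f)$, with fixed
$f\in C_c^\infty$, are bounded. Take any joint limit point of them. Each
factor changes $\cM_R$ by two when $R$ covers all supports, so by
Eq.~(\ref{local}) the error in Eq.~(\ref{car}) vanishes inside every
product. The limit is therefore a state of the canonical anticommutation
relations, and it extends by continuity to $f\in L^2(\mathbb R)$. Define
$0\le\gamma\le1$ by
$\langle p^\dagger(f_1)p(f_2)\rangle\to\langle f_2,\gamma f_1\rangle$.

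We now follow the standard argument for the uniqueness of a Fermi
sea~\cite{BR}. The left sides of Eqs.~(\ref{add}) and (\ref{remove}) are
nonnegative Hermitian forms. In the limit this gives
\[
\langle f_1,\gamma hf_2\rangle=\langle hf_1,\gamma f_2\rangle,\qquad
\langle f,(1-\gamma)hf\rangle\ge0,\qquad \langle f,\gamma hf\rangle\le0 .
\]
By essential self-adjointness these relations extend to the domain of $h$.
The first shows that $\gamma$ commutes with $h$, and hence with its
spectral projections. The second then forces $\gamma=1$ where $h<0$, and
the third forces $\gamma=0$ where $h>0$. Zero is not an eigenvalue, so
$\gamma=\Pi$. Thus $p^\dagger(\Pi f)$ and $p((1-\Pi)f)$ annihilate the
limiting state, and Wick's theorem fixes all its correlations. The limit
point is unique, so all these expectations converge.

\medskip
{\it Density profile.} Define the vectors
$\psi(x)=(Z\epsilon)^{-1/2}d_{\lfloor x\xi\rfloor}\Psi$. On bounded sets,
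Eq.~(\ref{local}) gives $\int\|\psi\|^2dx\le C$, and the smallness of
$d_{i+1}-d_i$ gives
\[
\|\psi(x)-\psi(y)\|\le C(|x-y|+\epsilon)^{1/2}.
\]
Equation~(\ref{project}) with $\chi_r=q^{|r|}$ shows that
$p(f)\Psi=\int\bar f\psi\,dx+o(1)$. The kernels
$\langle\psi(y),\psi(x)\rangle$ thus converge weakly to $\Pi(x,y)$. By the
continuity estimate the convergence is locally uniform and $\Pi(x,y)$ is
continuous. Since $\langle m_{i\up}m_{i\dn}\rangle=\|d_i\Psi\|^2$, the
second formula in Eq.~(\ref{density}) follows.

For the first formula we use $\|X_{i\sigma}\Psi\|\le C\epsilon$ and
$\|Y_{i\sigma}\Psi\|\le C\epsilon$. They give
\[
\langle m_{i\sigma}\rangle
=\|c^\dagger_{-\sigma}(\phi_i)b_i\Psi\|^2+O(\epsilon^{3/2})
=\|\phi_i\|^2\,\|b_i\Psi\|^2+O(\epsilon^{3/2}),
\]
and $\|\phi_i\|^2=1/Z$.

To evaluate $\rho_\alpha(0)$, let ${\rm Im}\,z>0$. The solution of
$(-\partial_x^2-x^2-z)W=0$ that is square integrable at $+\infty$ is the
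parabolic cylinder function of order $(iz-1)/2$ and argument
$\sqrt2e^{-i\pi/4}x$. The Green function at the origin is therefore
\[
-\frac{W(0)}{2W'(0)}=\frac{e^{i\pi/4}}4\,
\frac{\Gamma(\frac14-\frac{iz}4)}{\Gamma(\frac34-\frac{iz}4)} .
\]
For real $z$ the reflection formula shows that its imaginary part, divided
by $\pi$, is $e^{\pi z/4}|\Gamma(\frac14+\frac{iz}4)|^2/8\pi^2$.
Integration over $z<-\alpha$ gives Eq.~(\ref{center}) and completes the
proof of (a).

\medskip
{\it Counting statistics.} For each interval $I=I_a$, choose a real
orthonormal basis $\varphi_k\in C_c^\infty(I)$ of $L^2(I)$, and put
$\nu_J(I)=\sum_{k\le J}p^\dagger(\varphi_k)p(\varphi_k)$. After dropping
the tails, $\nu_J(I)$ acts only inside $\xi I$, because the strings to the
left cancel. It conserves the hole number of each spin. All the operators
$\nu_J(I_a)$ and $\cM_\sigma(I_a)$ therefore commute and have a joint
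probability distribution in $\Psi$. We show that
$\cM_\sigma(I)-\nu_J(I)\to0$ in probability when first $\epsilon\to0$ and
then $J\to\infty$.

Choose $\ell$ so that $[-\ell,\ell]$ contains all the intervals, and let
$P_n$ project on $\cM_R\le n$. By Eq.~(\ref{local}),
$\langle1-P_n\rangle\le C/n^3$. For arbitrary vectors $\Phi_i$,
\begin{equation}\label{dual}
\Big\|P_n\sum_{|i|\le R}s_i^\dagger\Phi_i\Big\|^2\le n\sum_i\|\Phi_i\|^2 ,
\end{equation}
which is the adjoint form of
$\sum_{|i|\le R}\|s_iP_n\Phi\|^2\le n\|\Phi\|^2$. In
$\cM_\up(I)\Psi=\sum_{\epsilon i\in I}s_i^\dagger s_i\Psi$ we make two
replacements. First we replace $s_i\Psi$ by $c^\dagger(\phi_i)d_i\Psi$.
The sum of the squared errors is $O(\epsilon^2)$. Then we replace
$d_i\Psi$ by
$\sqrt{Z\epsilon}\sum_{k\le J}\varphi_k(\epsilon i)p(\varphi_k)\Psi$. By
the convergence of $\langle\psi(y),\psi(x)\rangle$, the sum of the squared
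errors tends to
\[
Z\Big[\int_I\rho_\alpha(x)\,dx
-\sum_{k\le J}\langle\varphi_k,\Pi\varphi_k\rangle\Big],
\]
which vanishes as $J\to\infty$. The vector obtained after both
replacements is $\nu_J(I)\Psi+o(1)$. By Eq.~(\ref{dual}),
$\|P_n[\cM_\up(I)-\nu_J(I)]\Psi\|\to0$ for every $n$, which proves the
claim. The same argument with $S_{i\dn}$ applies to $\cM_\dn(I)$ and leads
to the same operator $\nu_J(I)$.

At fixed $J$ the $\nu_J(I_a)$ are bounded, and their joint moments
converge to those in the Fermi sea. By Wick's theorem their limiting
generating function is $\det[1+\sum_a(z_a-1)\pi_{aJ}\Pi]$, where
$\pi_{aJ}$ projects on the first $J$ basis functions of $I_a$. Since $\Pi$
is locally of trace class, we may let $J\to\infty$. This proves (b).

\medskip
{\it Stiffness.} We construct pair orbitals with a very sharp energy. Let
$\eta$ be real, smooth, and supported in $(\frac12,1)$, with
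$\int\eta^2=1$. For $x>0$ set
\[
f(x)=\frac{x^{-1/2+ik}\,e^{ix^2/2}}{\sqrt{\ln\ell}}\;
\eta\Big(\frac{\ln x}{\ln\ell}\Big).
\]
This function is normalized and supported in $[\sqrt\ell,\ell]$. We have
$e^{-ix^2/2}he^{ix^2/2}=-\partial_x^2-i(2x\partial_x+1)+\alpha$. For
bounded $k$ and large $\ell$ it follows that
\[
\|(h-\alpha-2k)f\|\le\frac{2\|\eta'\|}{\ln\ell}+\frac C\ell
\le\frac\lambda4,\qquad \lambda=\frac{12\|\eta'\|}{\ln\ell}.
\]
Also $\|f\|_{C^4}\le C\ell^4$. The constants of Sec.~\ref{sec:pairs} grow
only polynomially. We can therefore take $\ell=\xi^\beta$, with a fixed
$\beta>0$ so small that the errors in Eqs.~(\ref{add}) and (\ref{remove}),
and in Eq.~(\ref{car}) for $\Phi=\Psi$, are $O(\epsilon^{1/4})$. In
particular, the action on $\Psi$ of $p((h-\alpha-2k)f)$ or of its adjoint
gives a vector of norm at most $\lambda/4+o(\lambda)$.

Choose $\alpha+2k=\lambda$ and let $y=\|p(f)\Psi\|$.
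Equation~(\ref{remove}) gives $0\le-\lambda y^2+\lambda y/4+o(\lambda)$,
so $y\le\frac14+o(1)$. By Eq.~(\ref{car}),
$\|p^\dagger(f)\Psi\|^2\ge\frac{15}{16}-o(1)$. Equation~(\ref{add}) gives
\[
\langle p(f)(\cK-E)p^\dagger(f)\rangle
\le\lambda\Omega\Big[\tfrac54\|p^\dagger(f)\Psi\|+o(1)\Big].
\]
After normalization, $p^\dagger(f)\Psi$ is thus a state with
$N_{\rm f}-2$ particles and excitation energy at most $2\lambda\Omega$.
The choice $\alpha+2k=-\lambda$, with the roles of $p$ and $p^\dagger$
exchanged, gives such a state with $N_{\rm f}+2$ particles. Hence
\begin{equation}\label{gaps}
0\le E_0(N_{\rm f}\pm2)-E_0(N_{\rm f})\mp2\mu\le2\lambda\Omega ,
\end{equation}
where the lower bound holds because $\Psi$ minimizes $\hat H-\mu\hat N$.
Adding the two inequalities proves (c) and completes the proof of the
theorem.

\medskip
{\it Comparison with earlier calculations.} We first translate $\mu_c$
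into the characteristic density $\tilde\rho=N_{\rm f}\sqrt{V_2/t}$. Let
$P(\mu)$ be the zero-temperature pressure of the homogeneous chain and
$n(\mu)=P'(\mu)$. Equation~(\ref{sos}), applied to particles, shows that a
region with $\mu-V_2i^2\le-2t\cosh\kappa$ has lowest energy zero. For
$\mu$ near $\mu_c$ the rest of the chain has a half-width close to
$2\sqrt{tq/V_2}<L$. We cut it into blocks of length of order
$V_2^{-1/4}$. Cutting the bonds, freezing the potential, and replacing the
block energy by its bulk value each cost $O(1)$ per block. Thus
$\sqrt{V_2}\min(\hat H-\mu\hat N)\to-\int P(\mu-y^2)dy$. These functions
are concave in $\mu$ and the limit is differentiable, so their slopes
converge locally uniformly. Throughout the critical window, therefore,
\begin{equation}\label{rhoc}
\tilde\rho\to\tilde\rho_c=\int_0^{4tq}\frac{n(\mu_c-z)}{\sqrt{tz}}\,dz,
\qquad 4\sqrt q\le\tilde\rho_c\le4\sqrt{2q}.
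\end{equation}
The bounds hold because $n(\mu_c-z)$ decreases, lies in $[0,2]$, and has
mean one on $[0,4tq]$ by particle-hole symmetry. The integral is the
familiar local-density criterion~\cite{Campo}. The DMRG values of
Ref.~\onlinecite{Hu} correspond to $\tilde\rho_c\simeq4.46$ at $U=-t$ and
$3.95$ at $U=-2t$. They lie inside the ranges $[3.53,5.00]$ and
$[3.14,4.45]$ given by Eq.~(\ref{rhoc}).

The same argument shows that $N_{\rm f}$ changes by $O(1/\Omega)$ over a
fixed interval of $\mu$ around $\mu_c$, so the average stiffness there is
at least $c\Omega$. Inside the critical window, Eq.~(\ref{gaps}) shows
that a further pair enters whenever $\mu$ is raised by more than
$\lambda\Omega$. The stiffness anomaly by which Ref.~\onlinecite{Hu}
locates the transition thus has a counterpart in the exact model at every
attraction. The global compressibility is enhanced by a factor of at least
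$c\ln\xi$.

The density, in contrast, has no singularity on the critical scale. The
function (\ref{center}) is positive and analytic. It interpolates between
the Thomas-Fermi law $\sqrt{-\alpha}/\pi$ for $\alpha\to-\infty$ and the
tunneling tail $e^{-\pi\alpha/2}/(\pi^2\sqrt\alpha)$ for
$\alpha\to+\infty$. The central density therefore does not reach $2$
anywhere in the window, and at $\mu=\mu_c$ it falls short by an amount
proportional to $V_2^{1/4}$. Apart from the scales, the coupling appears
only in the factor $Z=|U|/\sqrt{U^2+16t^2}$ of Eq.~(\ref{density}). This
factor could be measured by comparing the numbers of empty and singly
occupied sites near the center.

\section{Summary}

In summary, we have determined the critical state of the trapped 1D
attractive Hubbard model at the birth of its band-insulating core, for
every $U<0$. On the length scale $\xi\propto V_2^{-1/4}$ the holes form
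bound pairs that fill the negative levels of an inverted oscillator. This
gives the exact limiting density profile and counting statistics, and
shows that the stiffness is suppressed at least logarithmically.

The results are formulated at fixed chemical potential, and so apply to
the particle numbers that a chemical potential in the critical window
selects. We have not proved a lower bound matching Eq.~(\ref{stiff}), nor
a rate of convergence in Eqs.~(\ref{density}) and (\ref{fcs}). For the
parameters $V_2=10^{-3}t$ and $U=-2t$ of Ref.~\onlinecite{Hu} one has only
$\xi\simeq3.9$, so a quantitative test may require weaker traps.

\end{document}
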